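\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\p}{\partial}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\title[Very large symmetries via first integrals]{Vector distributions with very large symmetries via first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doubrov and Zelenko found, for each $k\ge3$, a rank $3$ distribution in dimension $k+4$ whose graded symmetry algebra has dimension $\Fib_{k+3}+k+6$ and top degree $\lfloor (k+1)^2/4\rfloor-2$. We give a short and self-contained proof of their theorem by solving the symmetry equations directly. Apart from a subspace of dimension $k+6$, the symmetries are the polynomial first integrals of $y^{(k+1)}=0$ that are affine in $y^{(k)}$. These correspond to symmetric polynomials divisible by the square of the Vandermonde determinant, and both numbers are obtained by counting monomials.
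\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algebraic setting: the size of a Tanaka prolongation}
Let $\m=\m_{-1}\oplus\dots\oplus\m_{-\mu}$ be a finite-dimensional real graded Lie algebra which is \emph{fundamental}, that is, generated by $\m_{-1}$.

\begin{defin}\label{Tanakadef}
Consider the graded Lie algebras such that
\begin{enumerate}
\item the negative part is $\m$;
\item no nonzero element of non-negative degree commutes with $\m$.
\end{enumerate}
The \emph{Tanaka prolongation} $\g=\bigoplus_j\g_j$ of $\m$ is the one into which all the others embed as graded subalgebras. Its \emph{positive depth} $\nu$ is the supremum of all $j$ with $\g_j\ne0$.
\end{defin}

If $\g$ is semisimple, then $\nu=\mu$ and $\dim\g_{>0}=\dim\m$. Doubrov and Zelenko \cite{DZ2020} showed that for other finite-dimensional prolongations both $\nu$ and $\dim\g_{>0}$ can be far larger.

\subsection{The example of Doubrov and Zelenko}
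Their algebra $\m$ has dimension $k+4$ and depth $\mu=k$. Its components are
\[
\m_{-1}=\langle X,E_1,F_{k-1}\rangle,\quad
\m_{-2}=\langle E_2,F_k,N\rangle,\quad
\m_{-i}=\langle E_i\rangle\quad(3\le i\le k),
\]
and the nonzero brackets of basis elements are
\begin{equation}\label{rel}
[X,E_i]=E_{i+1}\quad(1\le i<k),\qquad [X,F_{k-1}]=F_k,\qquad [F_{k-1},E_1]=N.
\end{equation}
We index the Fibonacci numbers so that $\Fib_1=\Fib_2=1$.

\begin{thm}[{\cite[Theorem 1]{DZ2020}}]\label{main}
If $k\ge3$, the Tanaka prolongation of this algebra satisfies
\[
\dim\g_{\ge0}=\Fib_{k+3}+2,\qquad \nu=\left\lfloor\frac{(k+1)^2}{4}\right\rfloor-2 .
\]
\end{thm}

A new proof of Theorem~\ref{main} is given in sections~\ref{secgen}--\ref{secend}.

\subsection{Geometric meaning and relation to earlier work}
The subspace $\m_{-1}$ defines a left-invariant distribution $D$ on the simply connected Lie group $M$ of $\m$. By Tanaka's theory \cite{tan,yam}, a finite-dimensional $\g$ is the algebra of infinitesimal symmetries of $D$. Thus Theorem~\ref{main} provides rank $3$ distributions whose symmetry algebras are exponentially large compared with $\dim M$.

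These symmetry algebras were described in \cite{DZ2008} by means of abnormal extremals and curves of symplectic flags; see also \cite{DZ2016}. The proof in \cite{DZ2020} is an algebraic form of that approach. It enlarges $\m$ in two steps, using the decomposition of a conformal symplectic algebra into $\mathfrak{gl}(2)$-modules. It then computes the prolongation for a different grading with the help of a theorem of Kobayashi and Nagano, and shows that the two prolongations agree. The final count rests on the description of the equations of secant varieties of a rational normal curve by Hankel minors.

The present proof needs none of these ingredients. We encode a symmetry of $D$ by two polynomials (Lemma~\ref{gen}) and solve the equations which they satisfy (Theorem~\ref{sol}). Each step is an equivalence, so the same calculation constructs the symmetries and shows that there are no others. We then count the solutions (Lemma~\ref{count}).

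Several ideas used below are known. Proposition~\ref{real} is due to Tanaka \cite{tan}. Direct integration of symmetry equations is a standard method for Monge systems; see, for example, \cite[\S5]{ANN}. Our auxiliary vector field $C$ is a restriction of the characteristic direction of \cite{DZ2008,DZ2020}, as explained in section~\ref{secgeom}. Lemma~\ref{lie} is Lie's classical list of the contact symmetries of $y^{(k+1)}=0$. Lemma~\ref{count} is a finite version of the functional model of Feigin and Stoyanovsky \cite[\S2.3]{FS}. We include proofs of all these statements.

\section{Symmetries and their generating functions}\label{secgen}

\subsection{Tanaka prolongation as an algebra of vector fields}
We regard $\m$ as the algebra of left-invariant vector fields on $M$. For $\lambda>0$ let $\delta_\lambda$ be the automorphism of $M$ acting on $\m_{-i}$ by $\lambda^i$. A smooth function or vector field has \emph{weight} $j$ if $\delta_\lambda^*$ multiplies it by $\lambda^j$; it is then polynomial in exponential coordinates. A vector field $\xi$ is a \emph{symmetry} if $[\xi,D]\subset D$. Let $\fa_j$ be the finite-dimensional space of symmetries of weight $j$, and put $\fa=\bigoplus_j\fa_j$.

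\begin{prop}[Tanaka]\label{real}
For every fundamental $\m$ and every $j$ we have $\dim\g_j=\dim\fa_j$.
\end{prop}

\begin{proof}
We recall the standard argument, which does not assume $\dim\g<\infty$. Write a vector field in the left-invariant frame as $\xi=\sum_{i<0}\xi_i$ with $\xi_i\colon M\to\m_i$. It lies in $\fa_j$ if and only if each $\xi_i$ has weight $j-i$ and
\begin{equation}\label{sym}
Y\xi_{i-1}+[Y,\xi_i]=0\qquad(Y\in\m_{-1})
\end{equation}
for all $i<0$, the bracket being taken pointwise. For $\eta\in\g_j$, the components of the $\g$-valued polynomial $\hat\eta(\exp Z)=e^{-\ad Z}\eta$ have these weights and satisfy \eqref{sym} for all integers $i$. So the negative part of $\hat\eta$ lies in $\fa_j$. If it vanishes, then \eqref{sym} and property (2) give successively $\hat\eta_0=\hat\eta_1=\dots=0$. Hence $\dim\g_j\le\dim\fa_j$.

If $\xi\in\fa_j$ and $j<0$, then $\xi_i=0$ for $i>j$, the component $\xi_j$ is constant, and the remaining components vanish at the identity. By \eqref{sym} they are determined by $\xi_j$. Thus $\fa_{<0}$ is just the algebra of right-invariant fields, which is isomorphic to $\m$. A field commuting with all of them is left-invariant, and so has only negative weights. By Definition~\ref{Tanakadef}, $\fa$ embeds into $\g$, which gives the opposite inequality.
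\end{proof}

\subsection{The model in coordinates}
From now on $\m$ is given by \eqref{rel} and $k\ge3$. On $\bbR^{k+4}$ take coordinates $t,u_0,\dots,u_{k-1},p,v,z$, write $\p_i=\p/\p u_i$, and set
\[
X=\p_t+\sum_{i=0}^{k-2}u_{i+1}\p_i+p\,\p_v,\qquad E=\p_{k-1}+p\,\p_z,\qquad F=\p_p .
\]
The complete vector fields $X,E,F,\p_0,\dots,\p_{k-2},\p_v,\p_z$ form a frame with nonzero brackets
\begin{equation}\label{br}
\begin{gathered}
[E,X]=\p_{k-2},\qquad [\p_i,X]=\p_{i-1}\quad(1\le i\le k-2),\\
[F,X]=\p_v,\qquad [F,E]=\p_z .
\end{gathered}
\end{equation}
These are the relations \eqref{rel} for $E_1=E$, $E_i=(-1)^{i-1}\p_{k-i}$ $(i\ge2)$, $F_{k-1}=F$, $F_k=-\p_v$, $N=\p_z$. The frame therefore identifies $\bbR^{k+4}$ with $M$, the origin being the identity, and $D=\langle X,E,F\rangle$. The coordinates $t,p$ have weight $1$, the coordinates $v,z$ have weight $2$, and $u_i$ has weight $k-i$. So $\fa$ is the space of symmetries with polynomial coefficients.

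Introduce one more variable $u_k$, of weight $0$, and put $R=\bbR[t,u_0,\dots,u_k]$,
\[
T=\p_t+\sum_{i=0}^{k-1}u_{i+1}\p_i,\qquad C=X+u_kE=T+p\,(\p_v+u_k\p_z).
\]
Thus $T$ is the total derivative along the solutions of $y^{(k+1)}=0$, with $u_i$ standing for $y^{(i)}$. The \emph{order} of $g\in R\setminus\bbR[t]$ is the largest $m$ with $\p_mg\neq0$. If $m<k$, then $\p_{m+1}Tg=\p_mg$, so
\begin{equation}\label{order}
\text{$T$ raises every order less than $k$ by exactly one.}
\end{equation}

\subsection{Generating functions}
Expand a polynomial vector field on $M$ as
\[
\xi=\tau X+\alpha E+\beta F+\sum_{i=0}^{k-2}h_i\p_i+A\,\p_v+B\,\p_z,
\]
and define its \emph{generating functions} by
\[
h=h_0,\qquad f=u_kA-B .
\]
If $\xi$ has weight $j$, then $h$ has weight $j+k$ and $f$ has weight $j+2$. A polynomial is called \emph{affine} in a set of variables if its total degree in them is at most one.

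\begin{lem}\label{gen}
The map $\xi\mapsto(h,f)$ is a linear isomorphism from $\fa$ onto the space of pairs $h\in\bbR[t,u_0,u_1]$, $f\in R[p,v,z]$ such that $f$ is affine in $u_k$ and
\begin{equation}\label{two}
Cf=0,\qquad \p_pf=T^{k-1}h .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{br}, the conditions that $[X,\xi]$, $[E,\xi]$ and $[F,\xi]$ lie in $D$ are the three columns of the following system, in which $0\le i\le k-3$:
\begin{align*}
Xh_i&=h_{i+1}, & Eh_i&=0, & Fh_i&=0,\\
Xh_{k-2}&=\alpha, & Eh_{k-2}&=-\tau, & Fh_{k-2}&=0,\\
XA&=\beta, & EA&=0, & FA&=-\tau,\\
XB&=0, & EB&=\beta, & FB&=-\alpha.
\end{align*}
Use $\alpha=Xh_{k-2}$, $\tau=-Eh_{k-2}$ and $\beta=XA$ to eliminate $\alpha,\tau,\beta$. Then
\begin{align*}
Cf&=u_k^2\,EA+u_k(XA-EB)-XB,\\
Ff-Ch_{k-2}&=u_k(FA+\tau)-(FB+\alpha).
\end{align*}
Comparing powers of $u_k$, we see that the remaining equations are equivalent to
\begin{gather}
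h_{i+1}=Ch_i\quad(0\le i\le k-3),\qquad Fh_i=0\quad(0\le i\le k-2),\label{hs}\\
Cf=0,\qquad Ff=Ch_{k-2}.\label{fs}
\end{gather}

Assume \eqref{hs}. As $k\ge3$, it gives $Eh=Fh=FXh=0$. So $h$ is annihilated by $\p_p$, by $\p_z=[F,E]$ and by $\p_v=[F,X]$. Hence $h\in R$ and $h_i=T^ih$. If $h$ had order $m\ge2$, then $h_{k-m}$ would involve $u_k$ by \eqref{order}, whereas it is a function on $M$. Therefore $h\in\bbR[t,u_0,u_1]$.

Conversely, for any such $h$ the functions $h_i=T^ih$, $0\le i\le k-2$, do not involve $u_k$ and satisfy \eqref{hs}. With these $h_i$, equations \eqref{fs} become \eqref{two}.
\end{proof}

\section{Solution of the symmetry equations via first integrals}\label{secsol}

The solutions will be expressed through two spaces, both graded by weight:
\[
H=\{h\in\bbR[t,u_0,u_1]: T^{k+1}h=0\},\qquad
W=\{\phi\in R: T\phi=0,\ \p_k^2\phi=0\}.
\]

\begin{lem}\label{lie}
The space $H$ has the basis
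\[
1,\ t,\ \dots,\ t^k,\quad u_1,\quad u_0,\quad tu_1,\quad t^2u_1-ktu_0 .
\]
\end{lem}

\begin{proof}
Let $P_k$ be the space of polynomials in $t$ of degree at most $k$. The equation $T^{k+1}h=0$ means that $h(t,y,y')\in P_k$ for all $y\in P_k$. Since $T$ preserves the degree in $u_0,\dots,u_k$, we may assume that $h$ is homogeneous of some degree $m$ in $u_0,u_1$. For $m=0$ the condition is $h\in P_k$. For $m\ge1$ take $y=(t-s)^k$ with $s\in\bbR$. This gives
\begin{equation}\label{test}
(t-s)^{m(k-1)}\,h(t,t-s,k)\in P_k .
\end{equation}
If $m\ge2$, then $m(k-1)>k$. So $h(t,t-s,k)=0$ for all $t,s$, and $h=0$ by homogeneity.

If $m=1$, write $h=a(t)u_0+b(t)u_1$. Then \eqref{test} is also sufficient, because the polynomials $(t-s)^k$ span $P_k$. It says that $ta+kb-sa\in P_1$ for all $s$. Thus $a$ and $ta+kb$ are arbitrary elements of $P_1$, which gives the last four basis elements.
\end{proof}

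\begin{thm}\label{sol}
The generating functions of the elements of $\fa$ are exactly the pairs $(h,f)$ with
\[
f=p\,T^{k-1}h-v\,T^kh+c\,(z-u_kv)+\phi,\qquad h\in H,\quad c\in\bbR,\quad\phi\in W .
\]
In particular, $\fa\cong H\oplus\bbR\oplus W$ as a vector space.
\end{thm}

\begin{proof}
Replace the coordinate $z$ by $w=z-u_kv$. Since $Cw=0$, in the new coordinates $C=T+p\,\p_v$. The second equation in \eqref{two} says that
\begin{equation}\label{f}
f=p\,T^{k-1}h-v\,T^kh+g\qquad\text{for some }g\in R[v,w].
\end{equation}
The first equation then reads
\[
p\,\p_vg-v\,T^{k+1}h+Tg=0 .
\]
Compare the coefficients of $p$ and then of $v$. The equation holds if and only if $h\in H$ and $g=\sum_n g_nw^n$ with $g_n\in R$, $Tg_n=0$.

It remains to require that $f$ be affine in $u_k$ in the original coordinates. By Lemma~\ref{lie}, $h$ is affine in $u_0,\dots,u_k$, and hence so are the first two terms in \eqref{f}. The other terms $g_n\cdot(z-u_kv)^n$ are homogeneous of different degrees in $(v,z)$, so the requirement applies to each of them separately. It means that $g_0\in W$, that $g_1$ does not involve $u_k$, and that $g_n=0$ for $n\ge2$. Finally, $Tg_1=0$ and \eqref{order} force $g_1$ to be a constant $c$.
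\end{proof}

\section{End of proof of Theorem~\ref{main}: counting first integrals}\label{secend}

Let $\Lambda_{r,d}$ be the space of symmetric polynomials in $s_1,\dots,s_r$ of degree at most $d$ in each variable; it is zero for $d<0$. For $d\ge0$ it has a basis of symmetrized monomials, indexed by the sequences $0\le j_1\le\dots\le j_r\le d$. So its dimension is $\binom{d+r}{r}$ and its top total degree is $rd$. Put $\Delta=\prod_{i<j}(s_i-s_j)$.

\begin{lem}\label{count}
There is a linear isomorphism
\[
W\cong\bigoplus_{0\le 2r\le k+2}\Delta^2\,\Lambda_{r,\,k+2-2r}
\]
which takes weight to total degree.
\end{lem}

\begin{proof}
Consider the polynomials
\[
x_j=\sum_{i=0}^j(-1)^i\,\frac{d^i(t^j)}{dt^i}\,u_{k-i},\qquad 0\le j\le k .
\]
Here $x_j$ has weight $j$, the sum for $Tx_j$ telescopes to zero, and $\p_kx_j=t^j$. The substitution is triangular with constant diagonal entries $(-1)^jj!$, so $R=\bbR[t,x_0,\dots,x_k]$. In these coordinates $T=\p_t$ and $\p_k=L(t)$, where $L(s)=\sum_{j}s^j\,\p/\p x_j$. Therefore
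\begin{equation}\label{W}
W=\{\phi\in\bbR[x_0,\dots,x_k]: L(t)^2\phi=0\text{ for all }t\}.
\end{equation}
In particular $W=\bigoplus_rW_r$, where $W_r$ consists of forms of degree $r$ in $x_0,\dots,x_k$.

To an arbitrary form $\phi$ of degree $r$ assign the polynomial
\[
S_\phi(s_1,\dots,s_r)=L(s_1)\cdots L(s_r)\,\phi .
\]
The monomial $x_{j_1}\cdots x_{j_r}$ goes to the sum of $s_{\sigma(1)}^{j_1}\cdots s_{\sigma(r)}^{j_r}$ over all permutations $\sigma$. So $\phi\mapsto S_\phi$ is an isomorphism onto $\Lambda_{r,k}$ taking weight to total degree. This settles the cases $r=0,1$, in which \eqref{W} imposes no condition and $\Delta=1$.

For $r\ge2$ we have $S_\phi(t,t,s_3,\dots,s_r)=S_{L(t)^2\phi}(s_3,\dots,s_r)$. Hence $\phi\in W_r$ if and only if $S_\phi$ vanishes for $s_1=s_2$. For a symmetric polynomial this is equivalent to divisibility by $\Delta^2$: it is divisible by $\Delta$, and the quotient, being skew-symmetric, is divisible by $\Delta$ again. As $\Delta^2$ has degree $2r-2$ in each variable, the image of $W_r$ is $\Delta^2\Lambda_{r,\,k+2-2r}$.
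\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Pascal's rule the sums $\sum_{0\le2r\le n}\binom{n-r}{r}$ satisfy the Fibonacci recursion, and they equal $1$ for $n=0,1$. So Lemma~\ref{count} gives
\[
\dim W=\sum_{0\le2r\le k+2}\binom{k+2-r}{r}=\Fib_{k+3}.
\]
By Proposition~\ref{real}, Theorem~\ref{sol} and Lemma~\ref{lie},
\[
\dim\g_{\ge0}=\dim\fa-\dim\m=(k+5)+1+\Fib_{k+3}-(k+4)=\Fib_{k+3}+2 .
\]

The top weight in $W_r$ is
\[
r(r-1)+r(k+2-2r)=r(k+1-r).
\]
Its maximum is $\lfloor(k+1)^2/4\rfloor$, attained at $r=\lfloor(k+1)/2\rfloor$. Thus the largest weight of a symmetry coming from $W$ is $\lfloor(k+1)^2/4\rfloor-2$, which is at least $2$. The basis elements of $H$ have weight at most $k+1$, so they give symmetries of weight at most $1$. The function $z-u_kv$ gives a symmetry of weight $0$. Hence $\nu=\lfloor(k+1)^2/4\rfloor-2$.
\end{proof}

\begin{rem}
The same count gives the dimension of each component. In terms of Gaussian binomial coefficients,
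\[
\sum_j(\dim\g_j)\,q^j=\sum_{i=0}^kq^{-i}+q^{-1}+3+q
+\sum_{0\le2r\le k+2}q^{r(r-1)-2}\binom{k+2-r}{r}_{\!q}.
\]
For $k=3$ the dimensions of $\g_{-3},\dots,\g_2$ are $1,3,3,6,3,1$.
\end{rem}

\section{Geometry behind the proof}\label{secgeom}

The following comments connect the calculation with the constructions of Doubrov and Zelenko. They are not needed for the proof.

The distribution $D$ describes the Monge equation $z'=v'\,y^{(k)}$, with $u_i=y^{(i)}$ and $p=v'$. The generating functions $h$ and $f$ are the values on $\xi$ of two forms annihilating $D$, namely $du_0-u_1\,dt$ and
\[
\theta=u_k\,(dv-p\,dt)-(dz-p\,du_{k-1}).
\]
The form $\theta$ embeds $M\times\bbR$ into the projectivized annihilator of $D$, and $C$ lies in the kernel of
\[
d\theta=du_k\wedge(dv-p\,dt)+dp\wedge(du_{k-1}-u_k\,dt).
\]
So the integral curves of $C$ form a subfamily of the characteristic curves, or abnormal extremals, used in \cite{DZ2008,DZ2020}. Those papers work with the whole family, which adds $k$ fiber coordinates to $M$. Lemma~\ref{gen} shows that the single coordinate $u_k$ is enough to find the symmetries.

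The rational normal curve is visible in \eqref{W}, since $L(s)$ is the derivative in the direction $(1,s,\dots,s^k)$. Thus $W_2$ is the space of quadrics containing this curve, and $W_r$ consists of the forms whose derivatives of order $r-2$ lie in $W_2$. In \cite[Section~3]{DZ2020} these forms are identified with equations of secant varieties, and then with combinations of Hankel minors; a related description by Wronskians is given in \cite{AP}. Lemma~\ref{count} counts them without either identification.

\end{document}
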